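\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{ass}{Assumption}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\Bes}{\Lambda^s_{p,q}(A)}

\title{Minimax estimation of a randomly shifted Poisson intensity:\\
sharp rates, adaptation and the exact constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of an intensity from $n$ Poisson processes, each shifted by an
unobserved random variable whose known density has degree of ill-posedness $\nu$. Bigot, Gadat,
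Klein and Marteau showed that the deconvolution rate $n^{-2s/(2s+2\nu+1)}$ is minimax over Besov
balls $B^s_{p,q}$, up to a logarithm, when $s>2\nu+1$. We remove this restriction, and find that
faster rates hold when $s<\nu-1/2$. For $p\ge2$ and all $s>0$, we determine the minimax risk up to
constants and attain it with one adaptive estimator, except for a logarithmic gap when $\nu=1$ and
$s<1/2$. For $p<2$ and all $s>1/p$, we determine the risk up to logarithms. Its exponent has
infinitely many regimes, and the estimator uses correlations of arbitrarily high order. On Sobolev
balls with $s>\nu-1/2$ we also obtain the exact asymptotic constant.
\end{abstract}

\section{Introduction}

Counts recorded on different individuals often follow a common profile, but with an origin that
varies from one record to the next. Motivated by sequencing data, Bigot, Gadat, Klein and Marteau
\cite{BGKM} modelled such records as randomly shifted Poisson processes. This paper asks how
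accurately the common profile can be recovered.

Let $\lambda\ge0$ be a $1$-periodic function, and let $\tau_1,\dots,\tau_n$ be unobserved i.i.d.\
shifts whose law modulo $1$ has a known density $g$. Given the shifts, the observations
$N^1,\dots,N^n$ are independent Poisson processes on $[0,1]$ with intensities
$\lambda(\cdot-\tau_i)$. The risk of an estimator and the minimax risk over a class $\Lambda$ are
$$
\cR(\hat\lambda_n,\lambda)=\E\|\hat\lambda_n-\lambda\|_2^2,\qquad
\cR_n(\Lambda)=\inf_{\hat\lambda_n}\sup_{\lambda\in\Lambda}\cR(\hat\lambda_n,\lambda).
$$
We write $\Bes$ for the set of nonnegative functions in the ball of radius $A>0$ of the periodic
Besov space $B^s_{p,q}$, $1\le q\le\infty$, and we put
$$
\kappa=(1/p-1/2)_+,\qquad s_*=s-\kappa .
$$
The Fourier coefficients of $g$ are assumed to be of order $|k|^{-\nu}$.

The mean intensity of $N^i$ is $\lambda\star g$. By wavelet deconvolution, \cite{BGKM} obtains the
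adaptive upper bound $(\log n/n)^{2s/(2s+2\nu+1)}$ when $s>1/\min(p,2)$ and $s_*>2\nu\kappa$. The
lower bound $n^{-2s/(2s+2\nu+1)}$ is proved there for $s>2\nu+1$. The same restriction appears
for shifted curves in Gaussian noise \cite{BG}. When each point receives its own independent shift,
as in \cite{Kroll}, the observed process is Poisson with intensity $\lambda\star g$. Here the points
of a trajectory share their shift, so their correlations carry further information. The role of
higher moments is well known in multi-reference alignment \cite{BNR,DFZ}, where second moments can
identify the signal if the shifts are not uniform \cite{Abbe,ALSS}. Those works concern Gaussian
noise and signals that are finite-dimensional or satisfy non-degeneracy conditions in the Fourier
domain. They do not give the minimax risk over a smoothness class.

Our main result is that $\cR_n(\Bes)$ behaves like $n^{-\alpha}$ whenever
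\begin{equation}\label{range}
2\le p\le\infty\ \text{ and }\ s>0,\qquad\text{or}\qquad 1\le p<2\ \text{ and }\ s>1/p,
\end{equation}
a range that contains the one of \cite{BGKM}. The exponent is
\begin{equation}\label{alpha}
\alpha=\begin{cases}
\min\Big\{\dfrac{2s}{2s+2\nu+1},\dfrac{s_*}{s_*+\nu}\Big\}&\text{if }s\ge\nu-\frac12,\\[3mm]
\dfrac{s}{2s+1}&\text{if }s<\nu-\frac12,\ \nu\le1,\\[3mm]
\Big(1+\dfrac{\nu}{s_*}+\max\limits_{r=1,2,\dots}(G_r)_+\Big)^{-1}&\text{if }s<\nu-\frac12,\ \nu>1,
\end{cases}
\end{equation}
where, with $\bar\nu=2\nu-1$,
\begin{equation}\label{Gr}
G_r=1-x_r\Big(\nu-1+\frac{\nu r\kappa}{s_*}\Big),\qquad
x_r=\frac1{\bar\nu}\max\Big\{2,\frac{\bar\nu-4rs_*}{s_*+r\kappa}\Big\}.
\end{equation}
For $p\ge2$, the first line of \eqref{alpha} equals $2s/(2s+2\nu+1)$ and the third equals
$$
\frac{s(2\nu-1)}{\nu(2s+2\nu-1)} .
$$
For example, Laplace shifts ($\nu=2$) with $s=1$ and $p=2$ give the rate $n^{-3/10}$, whereas
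deconvolution gives $n^{-2/7}$.

The lower bound $cn^{-\alpha}$ holds throughout \eqref{range}. For $p\ge2$ it is attained up to a
constant by an estimator that does not depend on $(s,p,q,A)$, unless $\nu=1$ and $s<1/2$. In that
case, and for $p<2$, our upper bounds contain a power of $\log n$ that we do not claim to be sharp.
The estimator for $p<2$ is not adaptive, and the case $p<2$, $s\le1/p$ is not treated.

Section \ref{sec:lin} describes the moments of the observations and gives the exact minimax
constant on Sobolev balls for $s>\nu-1/2$. Section \ref{sec:adapt} constructs the adaptive
estimator. Section \ref{sec:sparse} proves the upper bound for $p<2$, and Section \ref{sec:lower}
contains the lower bounds.

\section{Linear estimation}\label{sec:lin}

\subsection{Inverse problem formulation}

Let $e_k(t)=e^{2\pi ikt}$, and denote by $\theta_k=\int_0^1\lambda\bar e_k$ and
$\gamma_k=\int_0^1g\bar e_k$ the Fourier coefficients of $\lambda$ and $g$. The following
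assumption is in force throughout the paper. It is implied by the assumptions of \cite{BGKM}.

\begin{ass}
The density $g$ is bounded, and $|\gamma_k|\asymp(1+|k|)^{-\nu}$ for $k\in\Z$.
\end{ass}

In particular $\sum_k|\gamma_k|^2<\infty$, so that $\nu>1/2$. The letters $c,C$ denote positive
constants that depend neither on $n$ nor on the choice of $\lambda$ in the class considered, and
$n$ is always large enough. Vectors carry the Euclidean norm and the product
$\langle x,y\rangle=\sum x_k\bar y_k$. The restriction of $\theta$ to a set $\Omega$ is
$\theta_\Omega$.

The next lemma shows that the ill-posedness attached to a product of Fourier coefficients depends
only on the sum of the frequencies.

\begin{lemma}\label{lem:mom}
Let $h\ge1$ and $\|\lambda\|_h\le B$. For a finitely supported $f:\Z^h\to\C$, set
$$
\Theta=\sum_k f(k)\theta_{k_1}\cdots\theta_{k_h},\qquad
\sigma^2=\sum_k|f(k)|^2|\gamma_{k_1+\dots+k_h}|^{-2}.
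$$
From $n'$ trajectories one can compute an unbiased estimator of $\Theta$ with variance at most
$C\sigma^2/n'$. For $1\le u\le n'/16$, one can also compute an estimator whose error is at most
$C\sigma\sqrt{u/n'}$ with probability at least $1-2e^{-u}$. Here $C=C(h,B,g)$, and the estimators
do not depend on $B$.
\end{lemma}

\begin{proof}
Let $F=\sum_kf(k)\gamma_{k_1+\dots+k_h}^{-1}\bar e_{k_1}\otimes\dots\otimes\bar e_{k_h}$, so that
$\|F\|_2=\sigma$. Let $U$ be the sum of $F$ over the ordered $h$-tuples of distinct points of one
trajectory $N$. Then $\E U=\Theta$. The number of points $|N|$ is Poisson with mean $\theta_0$,
whatever the shift. By the Cauchy--Schwarz inequality and the Mecke formula,
$$
\E|U|^2\le\E(|N|+h)^h\int|F(t)|^2\,\E\prod_{i=1}^h\lambda(t_i-\tau)\,dt .
$$
The inner expectation is at most $\|g\|_\infty\|\lambda\|_h^h$ by H\"older's inequality. Averaging
$U$ over the trajectories gives the first estimator. The second is the median of means \cite{NY}
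over $\lceil8u\rceil$ groups, applied to the real and imaginary parts. Its deviation bound follows
from the inequalities of Chebyshev and Hoeffding.
\end{proof}

\subsection{The exact minimax risk on Sobolev balls}

Consider the class
$H_s(A)=\{\lambda\ge0:\sum_k(1+|k|^{2s})|\theta_k|^2\le A\}$ of \cite{BGKM}. For $s>\nu-1/2$,
linear deconvolution with a filter of Pinsker's type \cite{Pinsker} is optimal even at the level of
constants. The constant involves a trade-off, because the mass $\theta_0$ sets the level of the
Poisson noise and also uses up part of the radius.

\begin{theo}\label{th:pinsker}
Suppose that $|\gamma_k|\sim c_g|k|^{-\nu}$ as $|k|\to\infty$ and that $s>\nu-1/2$. Put
$$
d=2\nu+1,\qquad \rho=\sqrt{\frac{As}{s+d}},\qquad v=\frac{4s^2}{c_g^2\,d(d+s)(d+2s)},\qquad
K=\Big(\frac{2\rho n}{v}\Big)^{1/(2s+d)} .
$$
Then $\cR_n(H_s(A))\sim(A+\rho^2)K^{-2s}$ as $n\to\infty$. This is attained by the estimator with
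Fourier coefficients $(1-|k/K|^s)_+\,(n\gamma_k)^{-1}\sum_{i=1}^n\int\bar e_k\,dN^i$.
\end{theo}

\begin{proof}[Proof of the upper bound]
The squared bias is at most $(A-\theta_0^2)K^{-2s}$. Since
$\E|\int\bar e_k\,dN^1|^2=\theta_0+|\theta_k|^2$, the variance is at most
$$
\frac{\theta_0}n\sum_k\frac{(1-|k/K|^s)_+^2}{|\gamma_k|^2}+\frac{CK^{2\nu}}n
=(\theta_0+o(1))\frac{vK^d}n=(2\rho\theta_0+o(1))K^{-2s},
$$
uniformly on $H_s(A)$. Finally, $A-\theta_0^2+2\rho\theta_0\le A+\rho^2$.
\end{proof}

The lower bound is proved in Section \ref{sec:pinskerlow}.

\section{Adaptive estimation in Besov spaces}\label{sec:adapt}

\subsection{Besov balls}

We use the following standard facts (see \cite{DL}). For $\lambda\in\Bes$ and $K\ge1$,
\begin{equation}\label{besov}
\|\lambda\|_2\le C,\qquad\sum_{|k|\ge K}|\theta_k|^2\le CK^{-2s_*},\qquad
\inf_{\deg f<K}\|\lambda-f\|_p\le CK^{-s},
\end{equation}
where $f$ runs over real trigonometric polynomials. If $s>1/p$, then also
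$\|\lambda\|_\infty\le C$. Conversely, a function $\mu$ with spectrum in $\{K\le|k|\le2K\}$ has
Besov norm at most $CK^s\|\mu\|_p$.

We estimate $\theta$ separately on each shell $\Omega_K=\{K,\dots,2K-1\}$, $K=1,2,4,\dots$. The
negative frequencies are obtained by conjugation. The coefficient $\theta_0$ is estimated by the
mean number of points, with squared error $\theta_0/n$.

\subsection{Estimation by successive merging of frequencies}

Let $L\le K$ be a power of $2$, and cut $\Omega_K$ into $K/L$ blocks of length $L$. On each block
we estimate the direction of $\theta$ from pairs of points, so that only one number per block has
to be deconvolved. Eigenvectors of local correlation matrices are used for a related purpose in
phase retrieval \cite{IPSV}. The recursion below needs no lower bound on the $|\theta_k|$.

Let $\Sigma_L=\sum_{\ell=2,4,\dots,L}\ell^{2(\nu-1)/3}$, the sum being over powers of $2$, with
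$\Sigma_1=0$. Split $n'$ trajectories into disjoint groups of sizes
$n_\ell=\lfloor n'\ell^{2(\nu-1)/3}/\Sigma_L\rfloor$. To every dyadic interval $I\subset\Omega_K$
of length at most $L$ we attach a unit vector $v_I$ supported on $I$. For a singleton it is the
coordinate vector. If $I$ has length $\ell\ge2$ and halves $I_1,I_2$, put
$$
b=\big(\langle\theta,v_{I_1}\rangle,\langle\theta,v_{I_2}\rangle\big)^{\top}\in\C^2 .
$$
The entries of $bb^*$ are linear combinations of the products $\theta_k\theta_{-l}$, $k,l\in I$.
Let $\hat M_I$ be the unbiased Hermitian estimator of $bb^*$ that Lemma \ref{lem:mom} provides on
the group of size $n_\ell$. Let $z$ be a unit eigenvector for its largest eigenvalue, and set
$v_I=z_1v_{I_1}+z_2v_{I_2}$.

The estimator $\hat\lambda_n$ is zero on the shells with $K>n^{1/(2\nu)}$. For the other shells,
put $K_0=n^{1/(4\nu)}$, let $L$ be the largest power of $2$ not exceeding $\max\{1,(K/K_0)^2\}$,
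and note that $L\le K$. Each of the following stages uses its own third of the sample.
\begin{enumerate}
\item Compute $v_I$ for the blocks $I$ of length $L$.
\item Compute the unbiased estimators $\hat b_I$ of $\langle\theta,v_I\rangle$. Set
$\tilde\theta=\sum_I\hat b_Iv_I$ and $w=\tilde\theta/\|\tilde\theta\|$, with $w$ any unit vector on
$\Omega_K$ if $\tilde\theta=0$.
\item Compute the median of means estimator $\check b$ of $\langle\theta,w\rangle$ with
$u=5\log n$. With $t_K=K^\nu n^{-1/2}\log n$, return
$\hat\theta_{\Omega_K}=\check b\,\mathbf 1\{t_K\le|\check b|\le n\}\,w$.
\end{enumerate}

\begin{theo}\label{th:adapt}
Let $2\le p\le\infty$ and $s>0$. Then
$$
\sup_{\lambda\in\Bes}\cR(\hat\lambda_n,\lambda)\le Cn^{-\alpha},
$$
except when $\nu=1$ and $s<1/2$, where the bound is $C(\log^3n/n)^{\alpha}$.
\end{theo}

Together with Theorem \ref{th:lower}, this shows that outside the exceptional case
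$\cR_n(\Bes)\asymp n^{-\alpha}$, and that adaptation costs no logarithmic factor.

\subsection{Proof of the upper bound}

\begin{proposition}\label{prop:tree}
If $\|\lambda\|_2\le B$, $L\le K\le n^{1/(2\nu)}$ and $n'\ge\sqrt n$, then
$$
\E\Big\|\theta_{\Omega_K}-\sum_{|I|=L}\langle\theta,v_I\rangle v_I\Big\|^2
\le\frac{CK\Sigma_L^{3/2}}{\sqrt{n'}} .
$$
\end{proposition}

\begin{proof}
Since $L^{2|\nu-1|/3}\le n^{1/3}$, all the $n_\ell$ are positive. Consider a merge at length
$\ell$, and condition on the groups used at smaller lengths. As $|k-l|<\ell$ for $k,l\in I$,
Lemma \ref{lem:mom} shows that $\epsilon_I=\|\hat M_I-bb^*\|_{\rm op}$ has mean at most
$C\ell^\nu n_\ell^{-1/2}$. By the choice of $z$,
$$
|\langle\theta,v_I\rangle|^2=z^*bb^*z\ge\lambda_{\max}(\hat M_I)-\epsilon_I
\ge|\langle\theta,v_{I_1}\rangle|^2+|\langle\theta,v_{I_2}\rangle|^2-2\epsilon_I .
$$
These inequalities telescope. Hence
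$\|\theta_{\Omega_K}\|^2-\sum_{|I|=L}|\langle\theta,v_I\rangle|^2$, which is the squared norm to be
bounded, is at most twice the sum of all the $\epsilon_I$. The mean of this sum is at most
$C\sum_\ell(K/\ell)\ell^\nu n_\ell^{-1/2}\le CK\Sigma_L^{3/2}/\sqrt{n'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:adapt}]
Each $\hat b_I$ has conditional variance at most $CK^{2\nu}/n$. By Proposition \ref{prop:tree} and
the choice of $L$,
$$
\E\|\tilde\theta-\theta_{\Omega_K}\|^2\le
C\Big(\frac{K\Sigma_L^{3/2}}{\sqrt n}+\frac{K^{2\nu+1}}{Ln}\Big)\le CV(K),
$$
where $V(K)=K^{2\nu+1}/n$ for $K\le K_0$, while for $K>K_0$
$$
V(K)=\frac K{\sqrt n}\times
\begin{cases}1&\text{if }\nu<1,\\(\log n)^{3/2}&\text{if }\nu=1,\\(K/K_0)^{2\nu-2}&\text{if }\nu>1.\end{cases}
$$
Let $b=\langle\theta,w\rangle$. The vector $bw$ is the projection of $\theta_{\Omega_K}$ on a line
containing $0$ and $\tilde\theta$. Therefore
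$\E\|\theta_{\Omega_K}-bw\|^2\le C\min\{K^{-2s},V(K)\}$. With probability at least $1-2n^{-5}$ we
have $|\check b-b|\le t_K/2$, and then the thresholded value is within $C\min\{|b|,t_K\}$ of $b$.
On the complementary event the loss is at most $Cn^2$. Using \eqref{besov}, we get
$$
\cR(\hat\lambda_n,\lambda)\le C\sum_K\min\{K^{-2s},V(K)\}+C\sum_K\min\{K^{-2s},t_K^2\}
+Cn^{-s/\nu}+\frac Cn,
$$
the sums being over powers of $2$. The last three terms are
$O\big((\log^2n/n)^{s/(s+\nu)}\big)$, which is negligible because $\alpha<s/(s+\nu)$.

Cut the first sum at $K_*=n^{\alpha/(2s)}$, or at $K_*=(n/\log^3n)^{\alpha/(2s)}$ in the
exceptional case. We have $K_*\le K_0$ exactly when $s\ge\nu-1/2$, and in every case
$V(K_*)=K_*^{-2s}$. Both parts of the sum are geometric, so it is $O(K_*^{-2s})$.
\end{proof}

\section{Estimation of spatially inhomogeneous intensities}\label{sec:sparse}

\subsection{Main result}

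\begin{theo}\label{th:sparse}
Let $1\le p<2$ and $s>1/p$. Then $\cR_n(\Bes)\le(\log n)^Cn^{-\alpha}$.
\end{theo}

Suppose that $s_*>2\nu\kappa$, as in \cite{BGKM}. The inverse of the deconvolution exponent is
$1+\nu/s_*+(1-2\nu\kappa/s_*)/(2s)$, while $G_r\le(1-2\nu\kappa/s_*)/\bar\nu$. So the exponent of
\cite{BGKM} is optimal if and only if $s\ge\nu-1/2$. For small $\kappa$ the maximum in
\eqref{alpha} is reached at $r$ close to $\bar\nu/(4s)$, so arbitrarily large values of $r$ occur.

The proof works with finite lists of candidates for $\theta_\Omega$, where $\Omega$ is a subset of
a shell. If $\Omega$ is small, the Besov constraint gives a short list. If $\Omega$ is large, it
satisfies many relations $k_1+\dots+k_h=l_1+\dots+l_h$. The corresponding products of coefficients
need no deconvolution, and they tie the phases together, which again shortens the list.

\subsection{Definitions and notations}

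For an accuracy $\delta\in(0,1)$, reals $K,J\ge1$ and an integer $r\ge1$, let
\begin{equation}\label{T}
T(K,J,r)=\min\big\{JK^{2\nu}\delta^{-2},\ J^{2-2\nu}K^{2\nu}\delta^{-4},\ JK\delta^{-4r-4}\big\}.
\end{equation}
The three terms are the sample sizes at which the moments of order $1$, $2$ and $2r+2$ resolve $J$
unknown phases at frequency $K$. Call $(K,J,r)$ \emph{admissible} if $J^r\le K$ and
$K^{s_*}J^{r\kappa}\le1/\delta$. Writing $J=\delta^{-x}$ and $K=\delta^{-y}$, we have
$T=\delta^{-\varphi_r(x,y)}$ with
$$
\varphi_r(x,y)=2+x+2\nu y-\max\{0,\ \bar\nu x-2,\ \bar\nu y-4r-2\}.
$$
Put $y_r(x)=(1-r\kappa x)/s_*$. The number $x_r$ in \eqref{Gr} is the solution of
$\bar\nu x-2=\max\{0,\bar\nu y_r(x)-4r-2\}$, and therefore
\begin{equation}\label{value}
\varphi_r(x_r,y_r(x_r))=2(1+\nu/s_*+G_r).
\end{equation}

\begin{lemma}\label{lem:LP}
Let $p<2$ and $s>1/p$. Every admissible triple satisfies $T(K,J,r)\le\delta^{-2/\alpha}$. If $J=1$
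or $s\ge\nu-1/2$, it satisfies $JK^{2\nu}\delta^{-2}\le\delta^{-2/\alpha}$.
\end{lemma}

\begin{proof}
The point $(x,y)$ lies in the triangle with vertices $(0,0)$, $(0,1/s_*)$ and $(1/s,1/s)$.
Evaluating $2+x+2\nu y$ at the vertices gives the second assertion. Now let $s<\nu-1/2$, so that
$\nu>1$. As $\varphi_r$ increases with $y$, we may take $y=y_r(x)$. If $2\nu r\kappa\ge s_*$, then
$\varphi_r\le2+2\nu/s_*$. Otherwise $x\mapsto\varphi_r(x,y_r(x))$ is the minimum of three affine
functions, of which the first and the third increase and the second decreases. Its maximum is then
reached at $x_r$, and \eqref{value} applies.
\end{proof}

In the rest of this section $\delta=n^{-\alpha/2}$, and $\tO$ hides constants and powers of
$\log n$. We fix a shell with $K\le\delta^{-1/s_*}$. By Lemma \ref{lem:LP},
$K^{2\nu}\le n\delta^2$. For a nonempty $\Omega\subset\Omega_K$, put $\beta=K/|\Omega|$. A
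\emph{$J$-list on $\Omega$} is a finite set $\cL\subset\C^\Omega$, computed from the data, such that
$\log|\cL|=\tO(J)$ and some element of $\cL$ is within $\tO(\delta)$ of $\theta_\Omega$.

The procedure on a shell has $O(\log^2n)$ stages. Each uses a fresh group of
$n'=\lfloor n/\log^3n\rfloor$ trajectories, so that Lemma \ref{lem:mom} applies conditionally on the
earlier stages. It applies for every $h$, since $\lambda$ is bounded. Each assertion below fails
with probability $O(n^{-2})$. We project the final estimate on a ball of $L^2$ containing $\Bes$,
so these events contribute $o(\delta^2)$ to the risk and will be ignored.

\subsection{Proof of Theorem \ref{th:sparse}}

Lemma \ref{lem:select} and Proposition \ref{prop:reduce}, which are used here, are proved in
Section \ref{sec:tech}. By \eqref{besov}, the shells with $K>\delta^{-1/s_*}$ can be estimated by
zero at a total cost $C\delta^2$. It remains to estimate $\theta$ on the fixed shell within
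$\tO(\delta)$. By Lemma \ref{lem:select}, applied to the identity map with $\sigma=CK^\nu$, a
$J$-list on $\Omega$ yields an estimate of $\theta_\Omega$ within $\tO(\delta)$ as soon as
\begin{equation}\label{a}
JK^{2\nu}\le n\delta^2 .
\end{equation}
Let $S=\min\{K,(\delta K^{s_*})^{-1/\kappa}\}\ge1$. Then $(K,J,r)$ is admissible if and only if
$J^r\le S$.

\medskip\noindent\underline{A list from the Besov constraint.}
We show that every $\Omega$ has a $\max\{1,S/\beta\}$-list. If $S=K$, take a $\delta$-net of a ball
of $\C^\Omega$. Otherwise, by \eqref{besov}, some real function $F$ with $\|F\|_p\le CK^{-s}$ has
Fourier coefficients $\theta_k$ on $\Omega_K$. Let
$F_1=F\mathbf 1\{|F|>\delta\sqrt{K/S}\}$. Since $K^{-s}=\delta(S/K)^\kappa$, we have
$$
\|F-F_1\|_2\le C\delta,\qquad\|F_1\|_1\le C\delta\sqrt{S/K}.
$$
We now use Maurey's sampling argument \cite{Pisier}. The vector of coefficients of $F_1$ on $\Omega$
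is the mean of a random vector of the form $\pm\|F_1\|_1(\bar e_k(X))_{k\in\Omega}$. The average of
$M=\lceil S/\beta\rceil$ independent copies has mean squared error at most
$\|F_1\|_1^2|\Omega|/M\le C\delta^2$, so some realization is within $C\delta$. Rounding
$\|F_1\|_1$ and the $M$ points to multiples of $n^{-3}$ leaves $n^{CM}$ possible vectors. They form
the list.

If $s\ge\nu-1/2$, then \eqref{a} holds for $J=S$ by Lemma \ref{lem:LP}, and the proof is complete.
From now on $s<\nu-1/2$, so $\nu>1$.

\medskip\noindent\underline{A list from the second moments.}
Let $J_1$ be the smallest $J\ge1$ with $J^{2-2\nu}K^{2\nu}\le n\delta^4$, and let
$J_0=\min\{J_1,S\}$. If $J_1<S$, apply Proposition \ref{prop:tree} with $K/(2J_1)<L\le K/J_1$. Its
bound is $\tO(\delta^2)$. So, with probability at least $1/2$, a $\delta$-net of a ball in the span
of the $v_I$ is a $J_1$-list. The union of $O(\log n)$ independent repetitions fails with
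probability at most $n^{-2}$. Thus $\Omega_K$, and by restriction each of its subsets, has a
$J_0$-list.

For $J<J_1$, the second term of \eqref{T} exceeds $n=\delta^{-2/\alpha}$. By Lemma \ref{lem:LP},
and by continuity when $J=J_0>1$,
\begin{equation}\label{alt}
\text{if }1\le J\le J_0\text{ and }J^r\le S,\text{ then \eqref{a} holds or }JK\le n\delta^{4r+4}.
\end{equation}
We may assume that \eqref{a} fails for $J_0$. Then \eqref{alt} with $r=1$ gives
$K^{2\nu-1}>\delta^{-6}$. Since $s_*>1/2$ we have $K\le\delta^{-2}$, hence $\nu>2$ and
$K^{2\nu-2}\ge K^{(2\nu-1)/3}>\delta^{-2}$. It follows that
\begin{equation}\label{small}
K^2\le K^{2\nu}\delta^2\le n\delta^4 .
\end{equation}

\medskip\noindent\underline{Estimation of the moduli.}
Let $\varepsilon=n^{-1/4}\log^2n$, so that $K\varepsilon^2=\tO(\delta^2)$ by \eqref{small}.
Applying Lemma \ref{lem:mom} to $\theta_k\theta_{-k}$, we obtain $a_k\in[0,C]$ with
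$\big|a_k-|\theta_k|\big|\le\varepsilon$ for all $k\in\Omega_K$. The coefficients with
$a_k\le\varepsilon$ are estimated by zero. The others satisfy $|\theta_k|\le2a_k$, and they fall
into $O(\log n)$ classes of the form $\{k:a\le a_k<2a\}$.

For a subset $\Omega$ of a class, put $m=a|\Omega|^{1/2}$. If $m<\delta$, we estimate
$\theta_\Omega$ by zero. If $m\ge\delta$, we show below that a bounded number of stages gives an
estimate within $\tO(\delta)$ on a subset of $\Omega$ of size at least $c|\Omega|$. We remove this
subset and start again. Each class is exhausted after $O(\log n)$ rounds, so this will finish the
proof.

\medskip\noindent\underline{Reduction of the list.}
The set $\Omega$ has a $J$-list with $J=\min\{J_0,\max\{1,S/\beta\}\}$. If \eqref{a} holds we are
done. Otherwise $J>1$, so $\beta\le S/J$. Let $h\ge2$ satisfy $J^{h-1}\le S<J^h$. Then
$\beta\le S^{1-1/h}$, and \eqref{alt} gives $JK\le n\delta^{4h}$. Proposition \ref{prop:reduce}
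therefore yields an $S^{1/h}$-list on at least a quarter of $\Omega$.

Note that $S^{1/h}<J\le J_0$. If \eqref{a} fails for $S^{1/h}$, then \eqref{alt} with $r=h$ allows
us to apply the proposition with $h+1$ in place of $h$. As $\beta$ has grown by a bounded factor,
we obtain an $S^{1/(h+1)}$-list, and so on. The second alternative in \eqref{alt} is impossible for
$r+1>1/(2\alpha)$. Hence \eqref{a} is reached after a bounded number of stages. \qed

\subsection{Technical results}\label{sec:tech}

The first lemma is a version of the minimum distance method of Yatracos \cite{Yatracos}.

\begin{lemma}\label{lem:select}
Let $\Phi:\C^\Omega\to\C^M$. Suppose that for each unit vector $\xi$,
$\langle\Phi(\theta_\Omega),\xi\rangle$ is a quantity of the type considered in Lemma
\ref{lem:mom}, with parameter at most $\sigma$. If $\cL\subset\C^\Omega$ and
$\log(n|\cL|)\le cn'$, one can select $\hat x\in\cL$ such that, with probability $1-O(n^{-2})$,
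$$
\|\Phi(\hat x)-\Phi(\theta_\Omega)\|\le3\min_{x\in\cL}\|\Phi(x)-\Phi(\theta_\Omega)\|
+C\sigma\sqrt{\log(n|\cL|)/n'} .
$$
\end{lemma}

\begin{proof}
Let $\xi$ run over the normalized nonzero differences $\Phi(x)-\Phi(x')$, $x,x'\in\cL$. Lemma
\ref{lem:mom} and a union bound give estimates $Y_\xi$ of
$\langle\Phi(\theta_\Omega),\xi\rangle$ whose errors are all at most
$\eta=C\sigma\sqrt{\log(n|\cL|)/n'}$. Let $\hat x$ minimize
$D(x)=\max_\xi|\langle\Phi(x),\xi\rangle-Y_\xi|$. For every $x\in\cL$,
$\|\Phi(\hat x)-\Phi(x)\|\le2D(x)\le2\|\Phi(x)-\Phi(\theta_\Omega)\|+2\eta$.
\end{proof}

The condition on $|\cL|$ holds for all our $J$-lists, because $J\le K\le n^{1/(2\nu)}$.

Fix $h\ge2$. Given positive weights $(P_k)$ on a set of frequencies, let $Q$ be the measure on the
$2h$-tuples $(k,l)=(k_1,\dots,k_h,l_1,\dots,l_h)$ from this set defined by
$$
Q(k,l)=\mathbf 1\{k_1+\dots+k_h=l_1+\dots+l_h\}\prod_{i=1}^hP_{k_i}P_{l_i}.
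$$
Its $2h$ marginals coincide, and we denote them by $Q_1$. Its total mass is $|Q|$. The weights can
be chosen so that $Q_1$ is almost uniform, by a variational argument of the kind used in matrix
scaling.

\begin{lemma}\label{lem:weights}
Every nonempty $\Omega\subset\Omega_K$ has a subset $\Omega'$ with $|\Omega'|\ge|\Omega|/4$ that
carries weights such that, for $k\in\Omega'$,
$$
0<P_k\le P_{\max}:=\frac{2(hK)^{1/(2h)}}{|\Omega|},\qquad
\frac1{8h|\Omega|}\le Q_1(k)\le\frac1{|\Omega|}.
$$
\end{lemma}

\begin{proof}
Maximize $|\Omega|^{-1}\sum_k\log P_k-|Q|/(2h)$ over $(0,P_{\max}]^\Omega$. The maximum is attained,
and $P_k\,\partial|Q|/\partial P_k=2hQ_1(k)$. At a maximizer, $Q_1(k)\le1/|\Omega|$, with equality
if $P_k<P_{\max}$. In particular $|Q|\le1$. Sums of $h$ frequencies take at most $hK$ values, so
$(\sum_kP_k)^{2h}\le hK|Q|\le hK$ by the Cauchy--Schwarz inequality. Hence at most half of the
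weights equal $P_{\max}$, and $|Q|\ge1/2$.

Now delete, one at a time, any frequency whose current marginal is below $1/(8h|\Omega|)$. Each
deletion removes a mass of at most $1/(4|\Omega|)$. A mass of at least $1/4$ remains, and thus at
least $|\Omega|/4$ frequencies remain.
\end{proof}

With these weights, define for $w\in\C^{\Omega'}$
$$
\|w\|_Q^2=\sum_kQ_1(k)|w_k|^2,\qquad
\Phi(w)=\Big(\sqrt{Q(k,l)}\,\prod_{i=1}^hw_{k_i}\bar w_{l_i}\Big)_{k,l}.
$$
Let $\mathcal U_\eta$ be the set of $w$ such that $|w_k|=1$ for all $k$ and
$\|\Phi(w)-\Phi(\mathbf 1)\|\le\eta$. These are the changes of phase that leave the moment of order
$2h$ almost unchanged. The key point is that there are few of them. The first step of the proof is
in the spirit of the self-correction of approximate homomorphisms \cite{BLR}.

\begin{lemma}\label{lem:entropy}
For the norm $\|\cdot\|_Q$, the set $\mathcal U_\eta$ has a $4\eta$-net whose cardinality has
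logarithm at most $C\beta^{1/(h-1)}\log(2K)\log(2+1/\eta)$.
\end{lemma}

\begin{proof}
Write $F_w=\sum_kP_kw_ke_k$ and
$R_w(k,l)=\bar w_{k_2}\cdots\bar w_{k_h}w_{l_1}\cdots w_{l_h}$. For $w\in\mathcal U_\eta$ we have
$\sum Q\,|w_{k_1}-R_w|^2\le\eta^2$ and $\|F_w\|_{2h}^{2h}\le|Q|\le1$. Let
$w,w'\in\mathcal U_\eta$ and $z=w-w'$. By the inequalities of Cauchy--Schwarz and H\"older,
\begin{align}
\|z\|_Q^2&\le2\eta\|z\|_Q+\Big|\sum Q\,\bar z_{k_1}(R_w-R_{w'})\Big|\nonumber\\
&=2\eta\|z\|_Q+\Big|\int_0^1\bar F_z\big(|F_w|^{2h-2}F_w-|F_{w'}|^{2h-2}F_{w'}\big)\Big|
\le2\eta\|z\|_Q+4h\|F_z\|_{2h}^2 .\label{selfc}
\end{align}
Lemma \ref{lem:weights} gives $\|F_z\|_2^2\le CK^{1/h}|\Omega|^{-1}\|z\|_Q^2$. It also gives
$\sum_kP_k^2/Q_1(k)\le CK^{1/h}$, so that $F_z(t)=CK^{1/(2h)}\langle z,\psi_t\rangle_Q$ for vectors
$\psi_t$ with $\|\psi_t\|_Q\le1$. Let $\|z\|_*$ be the maximum of $|\langle z,\psi_t\rangle_Q|$
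over a regular grid of $32K$ points $t$. By Bernstein's inequality,
$\|F_z\|_\infty\le CK^{1/(2h)}\|z\|_*$. Consequently
$$
\|F_z\|_{2h}^{2h}\le\|F_z\|_2^2\|F_z\|_\infty^{2h-2}\le C\beta\|z\|_Q^2\|z\|_*^{2h-2}.
$$
Inserting this in \eqref{selfc} and writing $J'=\beta^{1/(h-1)}$, we obtain
\begin{equation}\label{key}
\|w-w'\|_Q\le\max\big\{4\eta,\ C\sqrt{J'}\,\|w-w'\|_*\big\}.
\end{equation}

Take a subset of $\mathcal U_\eta$ of diameter at most $R$, a point $w^0$ in it, and
$\xi=cR/\sqrt{J'}$. We cover the subset by a perceptron argument, as in \cite{Zhang}. Given $w$ in
the subset, start from $x=w^0$. As long as $\|w-x\|_*>2\xi$, choose a grid point $t$ and
$\zeta\in\{\pm1,\pm i\}$ with ${\rm Re}\langle w-x,\zeta\psi_t\rangle_Q>\xi$, and replace $x$ by
$x+\xi\zeta\psi_t$. Each move decreases $\|w-x\|_Q^2$ by at least $\xi^2$. There are thus at most
$CJ'$ moves, and at most $(CK)^{CJ'}$ possible end points. Two vectors with the same end point
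satisfy $\|w-w'\|_*\le4\xi$. By \eqref{key}, for $c$ small the subset splits into $(CK)^{CJ'}$
parts of diameter at most $\max\{4\eta,R/2\}$. It remains to iterate, starting from $R=2$.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $\Omega$ be a subset of one of the classes $\{k:a\le a_k<2a\}$, with
$m=a|\Omega|^{1/2}\ge c\delta$. Let $h\ge2$ and $J\le K$ satisfy $JK\le n\delta^{4h}$. From a
$J$-list on $\Omega$ and one fresh group of trajectories, one can compute a
$\beta^{1/(h-1)}$-list on a subset $\Omega'$ with $|\Omega'|\ge|\Omega|/4$.
\end{proposition}

\begin{proof}
Take $\Omega'$ from Lemma \ref{lem:weights}. For $x\in\C^{\Omega'}$ we have
$\|(x_k/a_k)\|_Q\asymp\|x\|/m$. The vector $u=(\theta_k/a_k)$ has entries of modulus at most $2$.
Since $K\varepsilon^2=\tO(\delta^2)$, it is within $\tO(\delta/m)$ of a unimodular vector $u^*$.
Restrict the list to $\Omega'$, divide its coordinates by the $a_k$, and project each coordinate on
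the unit circle. One of the resulting vectors is within $\tO(\delta/m)$ of $u$.

By telescoping the products, $\Phi$ is $C$-Lipschitz for $\|\cdot\|_Q$ on the vectors with entries
bounded by $2$. The coordinates of $\Phi(u)$ are known multiples of products of Fourier
coefficients whose frequencies sum to zero. So Lemma \ref{lem:select} applies with
$\sigma^2\le P_{\max}^{2h}a^{-4h}\le CKm^{-4h}$, and
$\sigma\sqrt{J/n}\le C(\delta/m)^{2h}\le C\delta/m$. It returns a unimodular $u^0$ such that
$\|\Phi(u^0)-\Phi(u^*)\|\le\eta:=(\delta/m)(\log n)^C$.

This inequality says that $(u^*_k\bar u^0_k)_k\in\mathcal U_\eta$. As $w$ runs over the net of
Lemma \ref{lem:entropy}, the vectors $(a_ku^0_kw_k)_k$ form the required list.
\end{proof}

\section{Lower bound on the minimax risk}\label{sec:lower}

\subsection{Main result}

\begin{theo}\label{th:lower}
Under \eqref{range}, $\cR_n(\Bes)\ge cn^{-\alpha}$.
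\end{theo}

The test intensities are sums of $J$ wave packets with unknown signs. Their frequencies are placed
so that the moments of order below $2r+2$ hardly depend on these signs.

\subsection{A bound on the likelihood ratio}

Fix $\rho>0$. For a real function $\mu$ with mean zero and Fourier coefficients $\mu_\ell$, let
$\PP_\mu$ be the law of one trajectory when $\lambda=\rho(1+\mu)$. The following lemma is a Poisson
counterpart of the moment expansions used for Gaussian noise in \cite{BNR,Abbe}.

\begin{lemma}\label{lem:chi}
Let $\|\mu\|_\infty,\|\mu'\|_\infty\le\eta\le1/2$ and $\rho'=\rho/(1-\eta)$. Then
$$
\chi^2(\PP_{\mu'},\PP_\mu)\le e^{\rho'-\rho}\sum_{h\ge1}\frac{\rho'^h}{h!}\Delta_h,\qquad
\Delta_h=\sum_{\ell\in\Z^h}|\gamma_{\ell_1+\dots+\ell_h}|^2
\Big|\prod_i\mu_{\ell_i}-\prod_i\mu'_{\ell_i}\Big|^2 .
$$
\end{lemma}

\begin{proof}
Let $\Pi_\rho$ be the law of the homogeneous process with intensity $\rho$. The density of
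$\PP_\mu$ with respect to $\Pi_\rho$ is
$f_\mu(N)=\E_\tau\prod_{t\in N}(1+\mu(t-\tau))\ge(1-\eta)^{|N|}$. Hence
$$
\chi^2(\PP_{\mu'},\PP_\mu)\le\int(1-\eta)^{-|N|}(f_\mu-f_{\mu'})^2d\Pi_\rho
=e^{\rho'-\rho}\int(f_\mu-f_{\mu'})^2d\Pi_{\rho'} .
$$
The exponential formula for Poisson processes gives
$$
\int f_\mu f_{\mu'}\,d\Pi_{\rho'}
=\E_{\tau,\tau'}\exp\Big(\rho'\int_0^1\mu(t-\tau)\mu'(t-\tau')dt\Big)
=\sum_{h\ge0}\frac{\rho'^h}{h!}\langle M_h(\mu),M_h(\mu')\rangle,
$$
where $M_h(\mu)=\E_\tau\,\mu(\cdot-\tau)^{\otimes h}$. By Parseval's identity,
$\|M_h(\mu)-M_h(\mu')\|_2^2=\Delta_h$.
\end{proof}

\subsection{The test intensities}

Fix integers $H>r\ge1$, on which the constants may depend. Let $J>H$ be a prime and $W\ge1$ an
integer. With $[\cdot]\in\{0,\dots,J-1\}$ the residue modulo $J$, set
$$
b_i=8HW(8HJ)^{r-i}\quad(0\le i\le r),\qquad K=b_0,\qquad
k_j=K+\sum_{i=1}^r[j^i]\,b_i\quad(0\le j<J).
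$$
Using powers of $j$ as digits is a classical way to build sets with distinct $r$-fold sums, which
goes back to \cite{ET} for $r=2$. We have $K\asymp WJ^r$, and downward induction on $i$ gives
\begin{equation}\label{digits}
W+\sum_{i'>i}(J-1)b_{i'}\le\frac{b_i}{8H}\qquad(0\le i\le r).
\end{equation}
Let $\phi_j$ be trigonometric polynomials with spectrum in $[0,W)$, with $\|\phi_j\|_2=1$, and with
coefficients bounded by $CW^{-1/2}$. For $\omega\in\{\pm1\}^J$ and small $\delta>0$, define
$$
\mu^\omega=\frac{2\delta}{\sqrt J}\,{\rm Re}\sum_{j=0}^{J-1}\omega_j\phi_je_{k_j}.
$$
The packets have disjoint spectra. So $\|\mu^\omega-\mu^{\omega'}\|_2^2$ is $8\delta^2/J$ times the
Hamming distance between $\omega$ and $\omega'$.

\begin{lemma}\label{lem:KL}
Suppose that $\delta^{4H}\le K^{-2\nu}$, and that $r=1$ or $J^{\bar\nu}\delta^4\le1$. If
$\mu^\omega$ and $\mu^{\omega'}$ are bounded by $1/2$, then
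$\chi^2(\PP_{\mu^{\omega'}},\PP_{\mu^\omega})\le CJ/T(K,J,r)$.
\end{lemma}

\begin{proof}
Let $X_1,X_2,\dots$ be i.i.d.\ with law $|\mu^\omega_\ell|^2/(2\delta^2)$, which does not depend on
$\omega$. Each has the form $\pm(k_j+w)$. The sign and the index $j$ are independent and uniform,
and given them the law of $w\in[0,W)$ has atoms of size at most $C/W$. Let $\mathcal E$ be the event
that some index occurs an odd number of times among $X_1,\dots,X_h$. Outside $\mathcal E$ the
product of the signs $\omega_j$ equals $1$. With $X=X_1+\dots+X_h$, we thus have
$$
\Delta_h\le4(2\delta^2)^h\,\E\big[|\gamma_X|^2\mathbf 1_{\mathcal E}\big].
$$
In Lemma \ref{lem:chi}, the terms with $h>2H$ contribute at most
$C\delta^{4H+2}\le C\delta^2K^{-2\nu}$. If $h\le2H$ and the numbers of positive and negative terms
in $X$ differ, then $|X|\ge K/2$ by \eqref{digits}. These cases also contribute at most
$C\delta^2K^{-2\nu}$.

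Now condition on a pattern with $u\le H$ positive and $u$ negative terms. Let $d_i$ be the sum of
the digits $[j^i]$ of the positive terms minus that of the negative terms. If $d_i$ is the first
nonzero one, then $|X|\ge|d_i|b_i/2$ by \eqref{digits}. By Newton's identities, a multiset of
$i\le H$ residues modulo $J$ is determined by its first $i$ power sums. Conditioning on all but $i$
of the positive indices, we see that for $i\le\min(u,r)$ the vector $(d_1,\dots,d_i)$ takes any
given value with probability at most $i!J^{-i}$. The event that $d_i\ne0$ for some
$i\le\min(u,r)$ therefore contributes to $\E|\gamma_X|^2$ at most
$$
C\sum_{i\le\min(u,r)}J^{-i}\sum_{d\ne0}(|d|b_i)^{-2\nu}\le CJ^{\bar\nu\min(u,r)}K^{-2\nu}.
$$
If $u\le r$, this event contains $\mathcal E$, since otherwise the positive and the negative
indices form the same multiset. If $u>r$, the bound above is at most $C/K$ because $J^r\le K$.
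Moreover the event $d_1=\dots=d_r=0$ contributes at most
$CJ^{-r}W^{-1}\sum_\ell|\gamma_\ell|^2\le C/K$. Altogether,
$$
\chi^2\le C\Big(\delta^2K^{-2\nu}+K^{-2\nu}\sum_{u=1}^r(\delta^4J^{\bar\nu})^u
+\delta^{4r+4}K^{-1}\Big).
$$
The sum over $u$ is at most $r$ times its first term, and the result follows from \eqref{T}.
\end{proof}

\begin{lemma}\label{lem:env}
Suppose that $p<2$, or $r=1$, or $W\ge J$. For $J$ large enough, the $\phi_j$ can be chosen so that
$\|\mu^\omega\|_p\le C\delta W^{-\kappa}$ for at least $e^{cJ}$ vectors $\omega$. If $p\ge2$, these
vectors also satisfy $\|\mu^\omega\|_\infty\le C\delta$.
\end{lemma}

\begin{proof}
Let $D_M$ be the Fej\'er kernel of degree $\lceil M/2\rceil-1$, normalized in $L^2$ and modulated so
that its spectrum lies in $[0,M)$. Let $R_M$ be the normalized Rudin--Shapiro polynomial with $M$
terms. Its coefficients are $\pm M^{-1/2}$ and $\|R_M\|_\infty\le5$ \cite{Rudin}.

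If $p<2$, take $\phi_j=D_W$, so that $\|\phi_j\|_p\le CW^{-\kappa}$. For uniform random signs,
$\E|\mu^\omega(t)|^2\le4\delta^2|D_W(t)|^2$. By the inequalities of Jensen and Markov, half of the
sign vectors are suitable.

If $p\ge2$ and $r=1$, take $\phi_j=R_W$. Then
$|\mu^\omega(t)|\le10\delta J^{-1/2}|\sum_j\omega_je_j(b_1t)|$. Spencer \cite{Spencer} proved that
there are absolute constants $c,C$ such that, for large $J$, at least $e^{cJ}$ sign vectors satisfy
$\|\sum_{j<J}\omega_je_j\|_\infty\le C\sqrt J$.

If $p\ge2$ and $W\ge J$, take $\phi_j(t)=D_J(t-j/J)R_{\lfloor W/J\rfloor}(Jt)$. Each coefficient of
$\phi_j$ is the product of one coefficient of each factor, so $\phi_j$ has the required properties.
The function $|D_J|$ is a trigonometric polynomial of degree less than $J$. Hence
$\sum_j|D_J(t-j/J)|=J\|D_J\|_1\le C\sqrt J$, and every $\omega$ is suitable.
\end{proof}

\subsection{Quantitative settings and proof of Theorem \ref{th:lower}}

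Choose $r\ge1$ and $x\ge0$ such that $y=y_r(x)$ satisfies $y\ge rx$, and fix
$H>\max\{r,\nu y\}$. Let $J\asymp\delta^{-x}$ be a prime, taken to be a large constant if $x=0$.
Let $W=\lceil\delta^{rx-y}\rceil$. Then $K\asymp\delta^{-y}$ and
$T(K,J,r)\asymp\delta^{-\varphi_r(x,y)}$.

Assume for the moment that Lemmas \ref{lem:KL} and \ref{lem:env} apply. The functions given by
Lemma \ref{lem:env} have Besov norm at most
$CK^s\delta W^{-\kappa}\asymp\delta K^{s_*}J^{r\kappa}\asymp1$. They tend to zero uniformly as
$\delta\to0$. For $p<2$, this follows from Nikolskii's inequality
$\|\mu\|_\infty\le CK^{1/p}\|\mu\|_p\le CK^{1/p-s}$. So $\rho(1+\mu^\omega)\in\Bes$ if $\rho$ is a
small constant. By greedy selection we keep $e^{cJ/2}$ of the sign vectors, with mutual Hamming
distances at least $c'J$. The corresponding intensities are $c\delta$-separated in $L^2$, and the
Kullback divergences between the laws of the samples are at most $CnJ/T$. Fano's lemma
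\cite[Theorem 2.5]{Tsybakov} gives $\cR_n(\Bes)\ge c\delta^2$ as soon as $n\le cT$. Choosing
$\delta$ accordingly, we obtain
\begin{equation}\label{fano}
\cR_n(\Bes)\ge cn^{-2/\varphi_r(x,y)} .
\end{equation}
We use three choices of $(r,x)$, which together cover all the cases of \eqref{alpha}.

\medskip\noindent\underline{First choice: $r=1$ and $x=y=1/s$.}
Both lemmas apply, and $\varphi_1=\min\{2+(2\nu+1)/s,\ 4+2/s\}$. The exponent in \eqref{fano} is
$2s/(2s+2\nu+1)$ if $s\ge\nu-1/2$, and $s/(2s+1)$ otherwise.

\medskip\noindent\underline{Second choice, for $p<2$: $x=0$ and $r\ge\bar\nu/(4s_*)$.}
Both lemmas apply, and the exponent is $s_*/(s_*+\nu)$.

\medskip\noindent\underline{Third choice, for $s<\nu-1/2$, $\nu>1$ and $\max_rG_r>0$.}
Let $r$ be the smallest maximizer of $G_r$, and let $x=x_r$. By \eqref{value} the exponent is
$\alpha$. It suffices to check that $y\ge rx$, that $\bar\nu x<4$, and that $y>(r+1)x$ when
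$p\ge2$ and $r\ge2$.

Suppose first that $\bar\nu x=2$. Then $y\ge rx$ is equivalent to $\bar\nu\ge2rs$, which holds if
$r=1$. If $r\ge2$, the minimality of $r$ forces $\bar\nu x_{r-1}>2$, that is,
$$
\bar\nu>(4r-2)s_*+2(r-1)\kappa .
$$
For $p<2$ the right side exceeds $2rs$, because $s_*>1/2\ge\kappa$. For $p\ge2$ it is at least
$2(r+1)s$, which gives $y>(r+1)x$.

Suppose next that $\bar\nu x>2$. A maximizer can have this property only if $p<2$. Then
$\bar\nu>6s_*>3$, so $\nu>2$, and $G_r>0$ gives $\bar\nu x<\bar\nu/(\nu-1)<3$. Finally
$y=x+4r/\bar\nu>rx$. \qed

\subsection{Lower bound on $H_s(A)$}\label{sec:pinskerlow}

We complete the proof of Theorem \ref{th:pinsker}, with the notation used there. Fix a small
$\epsilon>0$. Let $\lambda=\rho+\sum_i\vartheta_i\psi_i$, where $\psi_i$ runs over the functions
$\sqrt2\cos(2\pi kt)$ and $\sqrt2\sin(2\pi kt)$ with $\epsilon K\le k\le(1-\epsilon)K$. We write
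$k=k(i)$ for the frequency of $\psi_i$. Let $\Gamma$ be the law under which the $\vartheta_i$ are
independent centered Gaussian variables with variances
$$
\sigma_k^2=\frac{\rho}{n|\gamma_k|^2}\big((K/k)^s-1\big)\asymp K^{-2s-1}.
$$
By comparison with an integral, $\sum_i(1+k^{2s})\sigma_k^2$ converges to a limit that is strictly
smaller than $\rho^2d/s=A-\rho^2$. For a small constant $c_\epsilon>0$, consider the event
$$
\mathcal E=\Big\{\sum_i(1+k^{2s})\vartheta_i^2\le A-\rho^2-c_\epsilon,\quad
\max_i|\vartheta_i|\le\frac{\log n}{K^{s+1/2}},\quad
\|\lambda-\rho\|_\infty\le\frac{\log n}{K^s}\Big\}.
$$
Gaussian tail bounds, with Bernstein's inequality for the supremum, show that
$\Gamma(\mathcal E^c)$ decays faster than any power of $n$.

Take as prior the normalization of $\zeta^2\Gamma$, where
$\zeta(\vartheta)=(1-n^2{\rm dist}(\vartheta,\mathcal E))_+$. On its support $\lambda\in H_s(A)$,
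and the last two bounds defining $\mathcal E$ hold up to a factor $2$. The Fisher information of
this prior in the coordinate $\vartheta_i$ is at most
$$
\Gamma(\mathcal E)^{-1}\big(\sigma_k^{-1}+2n^2\Gamma(\mathcal E^c)^{1/2}\big)^2
=(1+o(1))\sigma_k^{-2}.
$$
To bound the Fisher information $I_i$ of one trajectory, apply Lemma \ref{lem:chi} with
$\mu=\lambda/\rho-1$, $\mu'=\mu+t\psi_i/\rho$ and $\eta=o(1)$, and let $t\to0$. We have
$\Delta_1=t^2|\gamma_k|^2/\rho^2$. For $h\ge2$, since $\|\mu\|_2\le1$,
$$
\lim_{t\to0}\frac{\Delta_h}{t^2}\le\frac{h^2}{\rho^2}\max_\ell|\mu_\ell|^2\sum_\ell|\gamma_\ell|^2
\le Ch^2K^{-2s-1}\log^2n .
$$
Since $s>\nu-1/2$, these terms contribute $o(K^{-2\nu})$. Thus
$I_i\le(1+o(1))|\gamma_k|^2/\rho$, uniformly in $i$ and on the support of the prior.

By the van Trees inequality \cite{GL}, the Bayes risk for $\vartheta_i$ is at least the inverse of
the sum of $n\E I_i$ and the information of the prior. Therefore
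$$
\cR_n(H_s(A))\ge(1-o(1))\sum_i\Big(\frac{n|\gamma_k|^2}\rho+\frac1{\sigma_k^2}\Big)^{-1}
\sim\frac{2\rho K^d}{nc_g^2}\int_\epsilon^{1-\epsilon}t^{2\nu}(1-t^s)\,dt .
$$
For $\epsilon=0$ the right side equals $\rho^2(d+2s)K^{-2s}/s=(A+\rho^2)K^{-2s}$. Letting
$\epsilon\to0$ concludes the proof. \qed

\begin{thebibliography}{99}\small

\bibitem{Abbe} E.~Abbe, T.~Bendory, W.~Leeb, J.~Pereira, N.~Sharon and A.~Singer. Multireference
alignment is easier with an aperiodic translation distribution. arXiv:1710.02793.

\bibitem{ALSS} O.~Al-Ghattas, A.~Little, D.~Sanz-Alonso and M.~Sweeney. Functional multi-reference
alignment via deconvolution. arXiv:2506.12201.

\bibitem{BNR} A.~S. Bandeira, P.~Rigollet and J.~Weed. Optimal rates of estimation for
multi-reference alignment. arXiv:1702.08546.

\bibitem{BG} J.~Bigot and S.~Gadat. A deconvolution approach to estimation of a common shape in a
shifted curves model. \emph{Ann. Statist.}, 38:2422--2464, 2010.

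\bibitem{BGKM} J.~Bigot, S.~Gadat, T.~Klein and C.~Marteau. Intensity estimation of non-homogeneous
Poisson processes from shifted trajectories. \emph{Electron. J. Stat.}, 7:881--931, 2013.
Statements are quoted from arXiv:1105.3625.

\bibitem{BLR} M.~Blum, M.~Luby and R.~Rubinfeld. Self-testing/correcting with applications to
numerical problems. \emph{J. Comput. System Sci.}, 47:549--595, 1993.

\bibitem{DL} R.~A. DeVore and G.~G. Lorentz. \emph{Constructive Approximation}. Springer, 1993.

\bibitem{DFZ} Z.~Dou, Z.~Fan and H.~Zhou. Rates of estimation for high-dimensional multi-reference
alignment. arXiv:2205.01847.

\bibitem{ET} P.~Erd\H{o}s and P.~Tur\'an. On a problem of Sidon in additive number theory, and on
some related problems. \emph{J. London Math. Soc.}, 16:212--215, 1941.

\bibitem{GL} R.~D. Gill and B.~Y. Levit. Applications of the van Trees inequality: a Bayesian
Cram\'er--Rao bound. \emph{Bernoulli}, 1:59--79, 1995.

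\bibitem{IPSV} M.~A. Iwen, B.~Preskitt, R.~Saab and A.~Viswanathan. Phase retrieval from local
measurements: improved robustness via eigenvector-based angular synchronization. arXiv:1612.01182.

\bibitem{Kroll} M.~Kroll. Nonparametric intensity estimation from noisy observations of a Poisson
process under unknown error distribution. arXiv:1703.05619.

\bibitem{NY} A.~S. Nemirovsky and D.~B. Yudin. \emph{Problem Complexity and Method Efficiency in
Optimization}. Wiley, 1983.

\bibitem{Pinsker} M.~S. Pinsker. Optimal filtering of square-integrable signals in Gaussian noise.
\emph{Probl. Inf. Transm.}, 16:120--133, 1980.

\bibitem{Pisier} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey.
\emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.

\bibitem{Rudin} W.~Rudin. Some theorems on Fourier coefficients. \emph{Proc. Amer. Math. Soc.},
10:855--859, 1959.

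\bibitem{Spencer} J.~Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.},
289:679--706, 1985.

\bibitem{Tsybakov} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{Yatracos} Y.~G. Yatracos. Rates of convergence of minimum distance estimators and
Kolmogorov's entropy. \emph{Ann. Statist.}, 13:768--774, 1985.

\bibitem{Zhang} T.~Zhang. Covering number bounds of certain regularized linear function classes.
\emph{J. Mach. Learn. Res.}, 2:527--550, 2002.

\end{thebibliography}
\end{document}
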